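\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\kk}{\mathbf k}
\newcommand{\fb}{\mathfrak b}
\newcommand{\lam}{\lambda}
\newcommand{\LA}{\Lambda}
\newcommand{\Sig}{\Sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\ula}{{\underline\lambda}}
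\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jb}[1]{\langle#1\rangle}

\begin{document}

\title[The optimal remainder for normal forms]{The optimal remainder for normal forms in Banach scale Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paul and Sauzin normalized a perturbation $X_0+\sum B_\lam$ in a Banach scale Lie algebra to any finite order, assuming exponential summability of the small divisors. We remove that assumption and determine the best remainder that can be guaranteed, for every set of frequencies $\lam$ and every summable family of bounds on the $B_\lam$. Up to a constant factor in the size of the perturbation, this remainder is given by an explicit sum over rooted trees. For resonant frequencies we deduce the necessary and sufficient condition for normalization to all orders, and the exact order of the logarithm of the remainder when the frequencies are finite in number. The upper bounds apply to classical and quantum Hamiltonians, uniformly in the Planck constant.
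\end{abstract}

\maketitle

\section{Introduction}

Normalizing series usually diverge, so that a normal form comes with a remainder. How small the remainder can be made depends on the arithmetic of the frequencies, on the decay of the harmonics of the perturbation, and on the resonances. The usual practice is to put a hypothesis on each of the three. In this article we compute their joint effect without any such hypothesis.

We use the framework of Paul and Sauzin \cite{PS}, which contains both classical and quantum perturbation theory. The data are
\begin{itemize}
\item a Lie algebra $\cL$ with a scale of norms $\norm{\cdot}_\rho$ and an unperturbed element $X_0$;
\item a countable set $\LA$ of scalars, the \emph{alphabet}, and a perturbation $B=\sum_{\lam\in\LA}B_\lam$ with
\begin{equation}\tag{i}\label{i}
[X_0,B_\lam]=\lam B_\lam .
\end{equation}
\end{itemize}
One looks for a near-identity transformation $\Theta$ such that
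\begin{equation}\label{problem}
\Theta(X_0+B)=X_0+Z+\cE,\qquad [X_0,Z]=0,
\end{equation}
with $\cE$ as small as possible.

Let us recall the main theorem of \cite{PS}. For a word $\ula=\lam_1\cdots\lam_r$ and $\sigma\subset\{1,\dots,r\}$, put $\ula_\sigma=\sum_{j\in\sigma}\lam_j$ and $\Sig(\ula)=\lam_1+\dots+\lam_r$. Assume that for every $r$ there are $\eta_r>0$ and $\tau_r\ge1$ such that
\begin{equation}\tag{ii}\label{ii}
\sum_{\ula\in\LA^r}\norm{B_{\lam_1}}_\rho\cdots\norm{B_{\lam_r}}_\rho\,
\exp\Big(\eta_r\sum_{\ula_\sigma\ne0}|\ula_\sigma|^{-1/\tau_r}\Big)<\infty .
\end{equation}
Let $F^\bullet,G^\bullet$ be the zero-gauge solution of the mould equation of \cite{PS0}, and set
\begin{equation}\label{YN}
Y_N=\sum_{r\le N}\sum_{\ula\in\LA^r}\tfrac1r\,G^\ula\,[B_{\lam_r},[\dots[B_{\lam_2},B_{\lam_1}]\dots]] .
\end{equation}
Define $Z_N$ in the same way from $F^\bullet$. Then these sums converge. For the perturbation $\eps B$, the pair $\Theta=e^{\ad_{Y_N}}$, $Z=Z_N$ solves \eqref{problem} with $\cE=O(\eps^{N+1})$.

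More is known in particular settings. For analytic periodic or quasi-periodic perturbations, exponentially small remainders go back to Nekhoroshev and Neishtadt \cite{Ne}. See \cite{Po,Si,BF}, and also \cite{CMS} for word series and \cite{BGP,Ga} for quantum systems. The optimality of such estimates for near-linear Hamiltonians is proved in \cite{Bo}. For non-resonant vector fields, \'Ecalle's arborification gives exact linearization through a sum over trees \cite{Ec,FM,FMS}. That method uses the action of vector fields as differential operators, for which the axioms of \cite{PS} provide no substitute.

Our goal is to show that a sum over trees nevertheless governs problem \eqref{problem} in all Banach scale Lie algebras, with or without resonances. To every summable family $w=(w_\lam)_{\lam\in\LA}$ we attach an explicit number $\Phi(w)$. Let $R(w)$ be the smallest remainder that can be guaranteed from the bounds $\norm{B_\lam}_\rho\le w_\lam$. We prove that
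\begin{equation}\label{law}
\Phi(w/C)\le R(w)\le\Phi(Cw),
\end{equation}
with a constant $C$ that depends neither on $\LA$ nor on $w$ (Theorems~\ref{thmA} and~\ref{thmB}). To our knowledge no estimate of this kind was available. Call $\LA$ \emph{resonant} if some non-empty word has sum zero. The next table gives two consequences of \eqref{law} for resonant alphabets.

\begin{center}\small\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|p{5.4cm}|p{6.6cm}|c|}
\hline
\textbf{Data}&\textbf{Optimal remainder as $\eps\to0$}&\\ \hline
$\sum|\lam|w_\lam<\infty$&
$R(\eps w)=O(\eps^\infty)$ if and only if all negative moments of the divisors are finite&Thm~\ref{thmC}\\ \hline
$\LA$ finite, shortest resonance of length $m$, least divisor up to length $n$ of order $n^{-\tau}$&
$-\log R(\eps w)\asymp\eps^{-\frac m{\tau+1}}|\log\eps|^{\frac\tau{\tau+1}}$&Thm~\ref{thmD}\\ \hline
\end{tabular}
\end{center}

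The transformation $\Theta$ is obtained by Treschev's continuous averaging \cite{T1,T2,T3}, which Chernyshev \cite{Ch} recently used to prove the Siegel--Bruno theorem. What we add for the upper bound is a majorant of this flow which keeps all the divisors (Proposition~\ref{key}). The lower bound rests on an explicit Lie algebra of vector fields and on a lemma about cutting trees (Lemma~\ref{cut}).

The first part of the paper deals with the abstract problem. Section~\ref{secdef} contains the definitions and Section~\ref{secres} the statements, which are proved in Sections~\ref{secA} and~\ref{secB}. The second part, Sections~\ref{secC}--\ref{secE}, contains the applications. Two elementary estimates on brackets are placed in the appendix.

\vspace{1cm}
\centerline{\Large\sc The remainder in Banach scale Lie algebras}

\section{Banach scale Lie algebras and near-identity transformations}\label{secdef}

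Let $\kk=\R$ or $\C$. Following \cite{PS}, an \emph{$X_0$-extended Banach scale Lie algebra} with constant $\gamma>0$ is a Lie algebra $\cL$ over $\kk$ containing an element $X_0$ and Banach spaces $(\cB_\rho,\norm\cdot_\rho)_{\rho>0}$ such that, for $0<\rho'<\min(\rho_1,\rho_2)$,
\begin{enumerate}
\item $\cB_{\rho_1}\subset\cB_{\rho'}$ and $\norm X_{\rho'}\le\norm X_{\rho_1}$;
\item $\displaystyle\norm{[X,Y]}_{\rho'}\le\frac{\gamma\,\norm X_{\rho_1}\norm Y_{\rho_2}}{e^2(\rho_1-\rho')(\rho_2-\rho')}$;
\item $\norm{[X_0,X]}_{\rho'}\le\norm X_{\rho_1}/\chi(\rho_1-\rho')$ for some positive function $\chi$.
\end{enumerate}

From now on we fix $\gamma$ and $0<\rho'<\rho$, and put $\delta=\rho-\rho'$. In the proofs we use the rescaled norms $|X|_s=\gamma\delta^{-2}\norm X_{\rho-s\delta}$, for which axiom (2) becomes
\begin{equation}\label{br}
|[X,Y]|_s\le\frac{|X|_{s_1}|Y|_{s_2}}{e^2(s-s_1)(s-s_2)}\qquad(s_1,s_2<s).
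\end{equation}

Consider a piecewise continuous path $Y\colon[0,\infty)\to\cB_{(\rho+\rho')/2}$ such that
\begin{equation}\label{small}
\int_0^\infty|Y(t)|_{1/2}\,dt\le\frac18 ,
\end{equation}
and its time-ordered exponential
\[
\Theta^Y_t=\sum_{k\ge0}\int_{0<t_1<\dots<t_k<t}\ad_{Y(t_k)}\cdots\ad_{Y(t_1)}\,dt_1\cdots dt_k .
\]
We call $\Theta^Y=\Theta^Y_\infty$ a \emph{near-identity transformation}. A path equal to a constant $Y$ on $[0,1]$ and to $0$ afterwards gives $e^{\ad_Y}$. In that case \eqref{small} is the smallness required of $Y_N$ in \cite{PS}.

Let $H(0)\in X_0+\cB_{(\rho+\rho')/2}$ and $H(t)=\Theta^Y_tH(0)$. Apply axiom (3) between $s=1/2$ and $s=9/16$, and Lemma~\ref{brackets}(a) with $d=3/8$. This shows that the $k$th term of the series for $H(t)$, $k\ge1$, is $O((8/9)^k)$ in the norm $|\cdot|_{15/16}$, uniformly in $t$. Hence $H(t)$ is well defined for $0\le t\le\infty$ and
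\begin{equation}\label{flow}
H(t)=H(0)+\int_0^t[Y(t'),H(t')]\,dt' .
\end{equation}
Conversely, iterating \eqref{flow} shows that any continuous solution with $|H(t)-X_0|_{1/2}$ bounded equals $\Theta_t^YH(0)$.

\section{The general results}\label{secres}

\begin{notation}
Let $\LA\subset\kk$ be non-empty and at most countable. A \emph{weight} is a family of numbers $w_\lam>0$, $\lam\in\LA$, with $|w|:=\sum w_\lam<\infty$.

Unless otherwise stated, a \emph{tree} is a finite planar rooted tree $T$ in which each vertex $v$ carries a letter $\lam_v\in\LA$. We write $n(T)$ for its number of vertices and $\Sig(T)$ for the sum of its letters. The subtree formed by $v$ and its descendants is $T_v$, and $n_v=n(T_v)$, $\Sig_v=\Sig(T_v)$. The \emph{branches} of $T$ are the subtrees at the children of the root. For $\eta\ge0$ we set
\[
V^w_\eta(T)=\prod_{v\in T}\frac{w_{\lam_v}}{\eta+|\Sig_v|},\qquad
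W^w_\eta(T)=\big(\eta+|\Sig(T)|\big)V^w_\eta(T).
\]
We say that $\eta$ is \emph{admissible} for $w$ if $\sum_TV^w_\eta(T)\le\frac12$. For $\eta=0$ this requires $\LA$ to be non-resonant. Finally
\begin{equation}\label{defPhi}
\Phi_\eta(w)=\sum_{\Sig(T)\ne0}W^w_\eta(T)\,e^{-|\Sig(T)|/\eta},\qquad
\Phi(w)=\inf_{\eta\text{ admissible}}\Phi_\eta(w),
\end{equation}
with $\Phi_0(w)=0$. We drop the indices of $V$ and $W$ when they are clear from the context.
\end{notation}

There are at most $4^{n-1}$ undecorated planar rooted trees with $n$ vertices, so every $\eta\ge8|w|$ is admissible. Splitting a tree into its root and its branches gives, for admissible $\eta$,
\begin{equation}\label{mass}
\sum_TW(T)=\frac{|w|}{1-\sum_TV(T)}\le2|w|.
\end{equation}
The function $\Phi$ is non-decreasing in $w$, and $\Phi(tw)\le t\,\Phi(w)$ for $0<t\le1$. For $\eta>0$ we also write $\jb z=1+|z|/\eta$, so that $\jb{z+z'}\le\jb z\jb{z'}$.

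\begin{theorem}\label{thmA}
Let $\cL$ be an $X_0$-extended Banach scale Lie algebra with constant $\gamma$, and let $w$ be a weight. Let $B=\sum B_\lam$ satisfy \eqref{i} and $\norm{B_\lam}_\rho\le w_\lam$. Put $K=2^{15}\gamma/(\rho-\rho')^2$, and let $\eta$ be admissible for $Kw$.
\begin{enumerate}[(a)]
\item There are a near-identity transformation $\Theta$ and $Z,\cE\in\cB_{\rho'}$ satisfying \eqref{problem} and
\[
\norm\cE_{\rho'}\le K^{-1}\Phi_\eta(Kw).
\]
\item If $\eta\ge8K|w|$, one can take $\Theta=e^{\ad_Y}$ for a single element $Y$, at the cost of a factor $7$ in this bound.
\end{enumerate}
\end{theorem}

To state the converse, define
\[
R(w)=\sup_{\cL,\,B}\ \inf_{\Theta,\,Z}\ \norm{\Theta(X_0+B)-X_0-Z}_{\rho'} .
\]
The supremum is over all $\cL$ and $B$ as in Theorem~\ref{thmA}. The infimum is over all near-identity transformations $\Theta$ and all $Z\in\cB_{\rho'}$ commuting with $X_0$. These are not required to be built from brackets of the $B_\lam$.

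\begin{theorem}\label{thmB}
For every alphabet and every weight,
\[
\frac{32\rho^2}{\gamma}\,\Phi\Big(\frac{\gamma\,w}{2^{18}\rho^2}\Big)\ \le\ R(w)\ \le\ \frac1K\,\Phi(Kw).
\]
In particular \eqref{law} holds with $C$ depending only on $\gamma,\rho,\rho'$.
\end{theorem}

\begin{remark}
The case $r=1$ of \eqref{ii} implies $\sum\norm{B_\lam}_\rho<\infty$, so Theorem~\ref{thmA} covers every perturbation treated in \cite{PS}. For $\eta=0$, the factor $\prod|\Sig_v|^{-1}$ in $V_0(T)$ is the modulus of \'Ecalle's arborified linearization mould. If $\eta=0$ is admissible, the proof gives $\Theta(X_0+B)=X_0$ exactly.
\end{remark}

\begin{remark}
Suppose that $0\in\LA$ and $w_0\ge a|w|$. Every $\eta$ admissible for $4Kw/a$ then satisfies $\eta\ge8K|w|$. Hence \eqref{law} remains true if only single exponentials are allowed, with $C$ depending also on $a$. We do not determine the best single exponential for other weights, and we have not tried to optimize the numerical constants.
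\end{remark}

\section{Proof of Theorem~\ref{thmA}}\label{secA}

In this section we write $w$ in place of $Kw$. Thus $\eta$ is admissible for $w$ and
\[
|B_\lam|_0\le\theta w_\lam,\qquad\theta=2^{-15}.
\]
We must obtain $|\cE|_1\le\theta\,\Phi_\eta(w)$ in (a), and seven times this bound in (b).

\subsection{The averaging flow}
Let $\sg z=\bar z/|z|$ for $z\ne0$, and $\sg0=0$. A \emph{bracketing} $\fb$ is either a letter or an ordered pair $(\fb_1,\fb_2)$ of bracketings. Let $n(\fb)$ be the number of its letters and $\Sig(\fb)$ their sum. For a letter we put $B_{[\lam]}=B_\lam$, $c(\lam)=1$ and $h_\lam(t)=e^{-|\lam|t}$. For $\fb=(\fb_1,\fb_2)$ we put
\begin{gather}
B_{[\fb]}=[B_{[\fb_1]},B_{[\fb_2]}],\qquad c(\fb)=n(\fb_1)n(\fb_2)\,c(\fb_1)c(\fb_2),\notag\\
h_\fb(t)=\sg\Sig(\fb_1)\int_0^te^{-|\Sig(\fb)|(t-t')}h_{\fb_1}(t')h_{\fb_2}(t')\,dt'.\label{defh}
\end{gather}
We have $[X_0,B_{[\fb]}]=\Sig(\fb)B_{[\fb]}$. Therefore the series
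\begin{equation}\label{HY}
H(t)=X_0+\sum_\fb h_\fb(t)B_{[\fb]},\qquad Y(t)=\sum_\fb\sg\Sig(\fb)\,h_\fb(t)B_{[\fb]}
\end{equation}
satisfy $H(0)=X_0+B$ and $\dot H=[Y,H]$ term by term. By Lemma~\ref{brackets}(b), the norm of $B_{[\fb]}$ is controlled by $c(\fb)$, which may be of factorial size. The next proposition shows that the time integrations absorb this factor and still leave one divisor for each edge of a tree.

\begin{proposition}\label{key}
Fix a multiset of $n$ letters with sum $\sigma$. For $0\le t\le2/\eta$,
\[
\sum_\fb c(\fb)|h_\fb(t)|\le512^{\,n-1}e^{-|\sigma|t/2}\sum_T\ \prod_{v\ne\mathrm{root}}\frac1{\eta+|\Sig_v|},
\]
where $\fb$ and $T$ run over the bracketings and the trees having this multiset of letters.
\end{proposition}

\subsection{From bracketings to trees}
Let $T!=\prod_vn_v$ be the tree factorial. Let $T_1\circ_xT_2$ be the rooted tree obtained by making the root of $T_2$ a child of the vertex $x$ of $T_1$. Planarity plays no role in the following lemma.

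\begin{lemma}\label{graft}
If $n(T_1)=j$ and $n(T_2)=k$, then
\[
\sum_{x\in T_1}\frac1{((T_1\circ_xT_2)!)^2}\ge\frac j{(k+1)^2}\cdot\frac1{(T_1!\,T_2!)^2}.
\]
\end{lemma}

\begin{proof}
The ratio $r_x=T_1!\,T_2!/(T_1\circ_xT_2)!$ is the product of $n_u/(n_u+k)$ over $x$ and its ancestors $u$ in $T_1$. We claim that $\sum_xr_x=j/(k+1)$. Indeed, by induction on the branches of $T_1$, this sum equals
\[
\frac j{j+k}\Big(1+\frac{j-1}{k+1}\Big)=\frac j{k+1}.
\]
The Cauchy--Schwarz inequality gives $\sum_xr_x^2\ge j/(k+1)^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Enumerate the letters as $\lam_1,\dots,\lam_n$. For a non-empty $I\subset\{1,\dots,n\}$ let $\lam_I=\sum_{i\in I}\lam_i$. Let $a_I(t)$ be the sum of $c(\fb)|h_\fb(t)|$ over the bracketings of the distinct labels $i\in I$, where $i$ stands for the letter $\lam_i$. For $|I|\ge2$, \eqref{defh} gives
\begin{equation}\label{aI}
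a_I(t)\le\sum_{I=I_1\sqcup I_2}|I_1||I_2|\int_0^te^{-|\lam_I|(t-t')}a_{I_1}(t')a_{I_2}(t')\,dt',
\end{equation}
the sum being over ordered pairs of non-empty sets.

Now let $T$ be a non-planar rooted tree with vertex set $I$. Give each non-root vertex $v$ a time $t_v\in[0,t]$. Let $\pi(t')$ be the partition of $I$ into connected components when the edge from $v$ to its parent is kept exactly if $t_v\le t'$. Set
\[
g_T(t)=\int_{[0,t]^{|I|-1}}\exp\Big(-\int_0^t\sum_{J\in\pi(t')}|\lam_J|\,dt'\Big)\prod_{v\ne\mathrm{root}}dt_v,
\qquad A_I=\sum_T\frac{g_T}{(T!)^2}.
\]

\emph{Comparison of $a_I$ with $A_I$.} They coincide when $|I|=1$. For $|I|\ge2$, splitting the integral according to which $t_v$ is the largest gives
\[
g_T(t)=\sum_{v\ne\mathrm{root}}\int_0^te^{-|\lam_I|(t-t')}g_{T\setminus T_v}(t')\,g_{T_v}(t')\,dt'.
\]
The pairs $(T,v)$ correspond bijectively to the triples $(T_1,T_2,x)$, through $T=T_1\circ_xT_2$ and $T_v=T_2$. Hence Lemma~\ref{graft} gives
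\begin{equation}\label{AI}
A_I(t)\ge\sum_{I=I_1\sqcup I_2}\frac{|I_1|}{(|I_2|+1)^2}\int_0^te^{-|\lam_I|(t-t')}A_{I_1}(t')A_{I_2}(t')\,dt'.
\end{equation}
We deduce by induction that
\begin{equation}\label{compare}
a_I\le64^{|I|-1}|I|^{-3}A_I .
\end{equation}
To see this, take an unordered splitting of $I$ into parts of sizes $j\ge k$. It occurs twice in \eqref{aI}. In \eqref{AI} we keep only one term for it, with $|I_1|=j$. The inequality needed is
\[
\frac{2jk}{j^3k^3}\le\frac{64}{(j+k)^3}\cdot\frac j{(k+1)^2},
\]
and it holds because $j+k\le2j$ and $k+1\le2k$.

\emph{Estimate of $g_T$.} Take $I=\{1,\dots,n\}$. If $v$ is the root, or if $t_v>t'$, then $T_v$ is a union of blocks of $\pi(t')$, so that $|\Sig_v|\le\sum_{J\subset T_v}|\lam_J|$. For a given block $J$, the vertices $v$ with $J\subset T_v$ lie on one path to the root, so their $n_v$ are distinct. Since $\frac12+\sum_{k\ge1}\frac1{4k^2}<1$, we get
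\[
\sum_{J\in\pi(t')}|\lam_J|\ \ge\ \frac{|\sigma|}2+\sum_{v\ne\mathrm{root},\ t_v>t'}\frac{|\Sig_v|}{4n_v^2}.
\]
Integrating in $t'$ and using $t\le2/\eta$, we find
\[
g_T(t)\le e^{-|\sigma|t/2}\prod_{v\ne\mathrm{root}}\int_0^te^{-|\Sig_v|t_v/(4n_v^2)}dt_v
\le e^{-|\sigma|t/2}\prod_{v\ne\mathrm{root}}\frac{8n_v^2}{\eta+|\Sig_v|}.
\]
The factors $n_v^2$ cancel against $(T!)^2$. With \eqref{compare}, this proves the stated inequality for labelled bracketings and labelled non-planar trees. It holds all the more for labelled planar trees.

Finally, each bracketing and each planar tree with the given letters has the same number of labellings, namely the product of the factorials of the multiplicities. We divide by this number.
\end{proof}

\subsection{End of the proof of (a)}
By Lemma~\ref{brackets}(b), $|B_{[\fb]}|_{1/4}\le64^{n-1}\theta^nc(\fb)\,w_{\lam_1}\cdots w_{\lam_n}$. Since $64\cdot512\,\theta=1$, Proposition~\ref{key} gives, for each multiset of letters and for $t\le2/\eta$,
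\begin{equation}\label{major}
\sum_\fb|h_\fb(t)|\,|B_{[\fb]}|_{1/4}\le\theta\sum_TW(T)e^{-|\Sig(T)|t/2}.
\end{equation}
By \eqref{mass}, the series \eqref{HY} converge absolutely and uniformly in $|\cdot|_{1/4}$. The bracket and $\ad_{X_0}$ are continuous from $|\cdot|_{1/4}$ to $|\cdot|_{1/2}$, so \eqref{flow} holds for $t\le2/\eta$. Put $Y(t)=0$ for $t>2/\eta$. Then \eqref{major} yields
\begin{equation}\label{y}
\begin{aligned}
y&:=\int_0^\infty|Y(t)|_{1/4}\,dt\le4\theta\sum_{\Sig(T)\ne0}V(T),\\
y_0&:=\int_0^\infty|[X_0,Y(t)]|_{1/4}\,dt\le2\theta\sum_{\Sig(T)\ne0}W(T).
\end{aligned}
\end{equation}
In particular \eqref{small} holds, and $\Theta^Y(X_0+B)=H(2/\eta)$. Let $Z$ be the sum of the terms of $H(2/\eta)-X_0$ with $\Sig(\fb)=0$, and $\cE$ the sum of the others. Then $[X_0,Z]=0$, and \eqref{major} gives $|\cE|_1\le\theta\,\Phi_\eta(w)$. If $\eta=0$, then $H(t)\to X_0$ as $t\to\infty$ by dominated convergence.

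\subsection{A single exponential}
We truncate the logarithm of $\Theta^Y$ at a suitable order, as in \cite{BG}. We may suppose that $\nu:=\sum_{\Sig(T)\ne0}W(T)$ is positive, since otherwise $\LA=\{0\}$. By \eqref{mass}, $\nu\le\eta/4$.

Let $\mu\in(0,1]$ be the mean of $\jb{\Sig(T)}^{-1}$ for the probability $W(T)/\nu$ on the trees with non-zero sum. The trees with $\jb{\Sig(T)}\le2/\mu$ have probability at least $\mu/2$. So, with $N=\lceil3/\mu\rceil$,
\begin{equation}\label{floor}
\Phi_\eta(w)\ge\nu\,\frac\mu2\,e^{1-2/\mu}\ge\nu e^{-N}.
\end{equation}
By \eqref{y}, $y\le4\theta\mu\nu/\eta\le\theta\mu$. Therefore
\[
Ny\le4\theta,\qquad y\,|B|_0\le\theta^2\nu/2,\qquad y_0\le2\theta\nu .
\]

The Magnus formula \cite{Ma,St} is the identity $\Theta^{zY}=\exp(\sum_{k\ge1}z^k\ad_{M_k})$ of formal series in $z$, where
\[
M_k=\int_{[0,\infty)^k}\phi_k(t_1,\dots,t_k)\,[Y(t_k),[\dots[Y(t_2),Y(t_1)]\dots]]\,dt_1\cdots dt_k .
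\]
The universal function $\phi_k$ depends only on the order of the $t_j$ and satisfies $|\phi_k|\le1$. Lemma~\ref{brackets}(a) and the Leibniz rule give
\[
|M_k|_{1/2}\le(k-1)!\,(16y)^{k-1}y,\qquad|[X_0,M_k]|_{1/2}\le k!\,(16y)^{k-1}y_0 .
\]
For a series $X(z)=\sum z^kX_k$ put $|X|^*_s=\sum e^k|X_k|_s$. Let $M(z)=\sum_{k\le N}z^kM_k$. Since $k!\le N^{k-1}$ for $k\le N$ and $16eNy<10^{-2}$, we have $|M|^*_{1/2}\le3y$ and $|[X_0,M]|^*_{1/2}\le3y_0$.

By Lemma~\ref{brackets}(a) with $d=1/2$, each of the two series $e^{\ad_{M(z)}}H(0)-H(0)$ and $\Theta^{zY}H(0)-H(0)$ has $|\cdot|_1^*$ at most
\[
\frac{12y|B|_0+3y_0}{1-12y}\le7\theta\nu .
\]
They agree up to order $N$. Hence, by \eqref{floor}, their values at $z=1$ differ by at most $14\theta\nu e^{-N-1}\le6\theta\,\Phi_\eta(w)$. The element $M(1)$ proves (b). \qed

\section{Proof of Theorem~\ref{thmB}}\label{secB}

The upper bound is Theorem~\ref{thmA}. For the lower bound we may suppose $\LA\ne\{0\}$. We construct a Lie algebra of vector fields in which every normal form vanishes at the origin. A small remainder then forces $X_0+B$ to have an approximate zero, and from this we shall bound $\Phi$.

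\subsection{A model}\label{model}
We use one coordinate per tree, as in the usual proof of the independence of elementary differentials \cite{HLW}. Enumerate $\LA$, starting with a non-zero letter, and fix $N\ge1$. Let $\cF$ be the finite set of trees with at most $N$ vertices which use only the first $N$ letters. Write $\cF=\cF^*\sqcup\cF^0$, where $\cF^0$ consists of the trees with sum zero.

The variables are $x,y\in\C^{\cF^*}$, and $\kappa\in\C^{\cF^0}$ is a parameter. We use the sup norm for $\kappa$ and the $\ell^1$ norm for all other vectors. Let $S$ be the invertible diagonal matrix with entries $\Sig(T)$, $T\in\cF^*$. Put
\[
\norm y_{s,\kappa}=\sum_{T\in\cF^*}|y_T|\,e^{-s|\Sig(T)||\kappa|},\qquad
D_s=\Big\{|x|<\frac12-\frac s{4L}\Big\},\qquad L=\frac\rho\delta>1 .
\]
We consider triples $X=(\xi(x),a(x),\psi(x,\kappa))$ with values in $\C^{\cF^*}\times\C^{\cF^0}\times\C^{\cF^*}$, holomorphic in $x\in D_s$ and arbitrary in $\kappa$. Such a triple stands for the family of vector fields
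\[
X=\xi\cdot\partial_x+\big((\kappa\cdot a)\,Sy+\psi\big)\cdot\partial_y .
\]
For $0\le s<L$, let $\cB_{\rho-s\delta}$ be the Banach space of triples for which
\[
\cN_s(X)=\sup_{D_s}|\xi|+\sup_{D_s}|a|+\sup_{x\in D_s,\,\kappa}\norm{\psi(x,\kappa)}_{s,\kappa}
\]
is finite, with the norm $\norm X_{\rho-s\delta}=64\rho^2\gamma^{-1}\cN_s(X)$. Equivalently, $|X|_s=64L^2\cN_s(X)$. For radii larger than $\rho$ we take the zero space. Let $X_0=-Sx\cdot\partial_x-Sy\cdot\partial_y$, and let $\cL$ be spanned by $X_0$ and the union of these spaces. If $\kk=\R$, we regard $\cL$ as a real space.

The commutators of these vector fields are
\begin{gather*}
[X,X']=\partial_XX'-\partial_{X'}X,\qquad
\partial_XX':=\big(D\xi'\,\xi,\ Da'\,\xi,\ D\psi'\,\xi-(\kappa\cdot a)S\psi'\big),\\
[X_0,X]=\big(S\xi-D\xi\,Sx,\ -Da\,Sx,\ S\psi-D\psi\,Sx\big),
\end{gather*}
where $D$ is the differential in $x$. Cauchy's inequality and the bound $ue^{-du}\le1/d$ give
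\[
\cN_s(\partial_XX')\le\frac{4L}{s-s_2}\,\cN_{s_1}(X)\,\cN_{s_2}(X').
\]
Adding the symmetric term, we get $\cN_s([X,X'])\le8L^2\cN_{s_1}(X)\cN_{s_2}(X')/((s-s_1)(s-s_2))$. As $8e^2<64$, \eqref{br} holds. Axiom (1) is clear, and axiom (3) follows from Cauchy's inequality because $\cF$ is finite.

For $T\in\cF$ with root letter $\lam$ and branches $T_1,\dots,T_k$, let
\[
b_T(x)=w_\lam\,x_{T_1}\cdots x_{T_k},
\]
with the convention $x_{T'}=0$ for $T'\in\cF^0$. We define $B$ by $\xi=\psi=(b_T)_{T\in\cF^*}$ and $a=(b_T)_{T\in\cF^0}$. We define $B_\lam$ by keeping only the trees with root letter $\lam$. Since $Db_T\,Sx=(\Sig(T)-\lam)b_T$, condition \eqref{i} holds. Since $\sum_{k\ge0}|x|^k\le2$ on $D_0$, we have $\cN_0(B_\lam)\le6w_\lam$.

\subsection{An approximate zero}
\begin{lemma}\label{zero}
Suppose that \eqref{problem} holds in the model, with a near-identity $\Theta$ and $\cN_1(\cE)\le E/2$. Then there is $p\in\C^{\cF^*}$ with $|p|\le1/8$ such that
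\begin{equation}\label{z1}
\sum_{T\in\cF^*}|b_T(p)-\Sig(T)p_T|\le E .
\end{equation}
Moreover, if $\zeta:=\sum_{T\in\cF^0}|b_T(p)|$ is positive, then
\begin{equation}\label{z2}
\sum_{T\in\cF^*}|b_T(p)|\,e^{-3|\Sig(T)|/\zeta}\le E .
\end{equation}
\end{lemma}

\begin{proof}
Write $\Theta=\Theta^Y$ with $Y(t)=(\xi,a,\psi)$, and $H(t)=\Theta^Y_t(X_0+B)$. Let $\ell(t)=\cN_{1/2}(Y(t))$. By \eqref{small}, $\int\ell\le2^{-9}$. Fix $\kappa$, and let $(x(t),y(t))$ be the integral curve of $-Y(t)$ which tends to $(0,0)$ as $t\to\infty$.

The curve $x(t)$ does not depend on $\kappa$, and $|x(t)|\le2^{-9}$. Along it, Cauchy's inequality bounds $D\xi$, $Da$ and $D\psi$ by $8\ell$, the last one for the norm $\norm\cdot_{1/2,\kappa}$. The propagator of the diagonal equation $\dot y=-(\kappa\cdot a)Sy$ has entries bounded by $e^{|\Sig(T)||\kappa|/2}$. So it has norm at most $1$ from $\norm\cdot_{s,\kappa}$ to $\norm\cdot_{s+1/2,\kappa}$. By Duhamel's formula, $\norm{y(t)}_{1,\kappa}\le1$, and hence $|\kappa|\,\norm{Sy(t)}_{2,\kappa}\le1$.

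Let $(f(t),\varphi(t))$ be the value of the vector field $H(t)$ at $(x(t),y(t))$. From $\dot H=[Y,H]$ we obtain
\[
\dot f=-D\xi\,f,\qquad
\dot\varphi=-(\kappa\cdot a)S\varphi-(\kappa\cdot Da\,f)\,Sy-D\psi\,f .
\]
Since $S$ is invertible, the relation $[X_0,Z]=0$ at $x=0$ shows that $Z$ vanishes at the origin. So does $X_0$. Therefore $|f(\infty)|+\norm{\varphi(\infty)}_{1,\kappa}\le E/2$.

Gronwall's lemma gives $|f(t)|\le E$ for all $t$. The last two terms of $\dot\varphi$ are then bounded together by $16\ell E$ in $\norm\cdot_{2,\kappa}$. Duhamel's formula gives $\norm{\varphi(0)}_{3,\kappa}\le E/2+2^{-5}E\le E$.

Put $p=x(0)$. As $H(0)=X_0+B$,
\[
f_T(0)=b_T(p)-\Sig(T)p_T,\qquad
\varphi_T(0)=b_T(p)+\Big(\sum_{T'\in\cF^0}\kappa_{T'}b_{T'}(p)-1\Big)\Sig(T)\,y_T(0).
\]
The first formula gives \eqref{z1}. Since $p$ is independent of $\kappa$, we may choose $\kappa_{T'}=\zeta^{-1}\sg b_{T'}(p)$. Then $|\kappa|=1/\zeta$ and $\varphi_T(0)=b_T(p)$, which gives \eqref{z2}.
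\end{proof}

\subsection{Cutting trees}
Inequality \eqref{z1} allows $p_T$ to be much smaller than $V(T)$ for some trees $T$. We then have no direct information on the trees that contain them. The next lemma deals with this loss.

Given a set $\cG$ of trees, let $\partial\cG$ be the set of trees not in $\cG$ all of whose branches are in $\cG$. It includes the one-vertex trees not in $\cG$. For $\eta>0$ put
\[
U(P)=V(P)\quad\text{if }P\in\cG,\qquad U(P)=W(P)/\eta\quad\text{if }P\in\partial\cG .
\]

\begin{lemma}\label{cut}
Every tree $T$ with $n$ vertices can be cut along edges into a sequence of pieces $P_0,\dots,P_k\in\cG\cup\partial\cG$, with $P_0$ containing the root, in such a way that:
\begin{enumerate}[(a)]
\item $V(T)\le2^n\,U(P_0)\cdots U(P_k)$;
\item if all the pieces lying in $\partial\cG$ have sum zero, then $\Sig(P_0)=\Sig(T)$;
\item a given sequence of pieces comes from at most $8^n$ trees.
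\end{enumerate}
\end{lemma}

\begin{proof}
We visit the vertices, children before parents. On reaching $v$, let $P_v$ be the tree formed by $v$ and the descendants still connected to it. We \emph{mark} $v$ if
\[
P_v\notin\cG\qquad\text{or}\qquad\jb{\Sig(P_v)}>2\jb{\Sig_v},
\]
where $\Sig_v$ always refers to the original tree $T$. If $v$ is marked and is not the root, we cut the edge to its parent. The branches of $P_v$ are rooted at unmarked vertices, so $P_v\in\cG\cup\partial\cG$ for every $v$.

List the pieces in the depth-first order of their roots. The tree $T$ is determined by this list, by its undecorated shape and by the set of cut edges. This proves (c).

Let $C(v)$ be the set of marked vertices whose parent lies in $P_v$. Then
\[
d_v:=\Sig_v-\Sig(P_v)=\sum_{u\in C(v)}\Sig_u .
\]
Put $\Delta_v=\jb{\Sig(P_v)}$ if $P_v\in\cG$, and $\Delta_v=1$ otherwise. Then $\prod_iU(P_i)=\prod_vw_{\lam_v}/(\eta\Delta_v)$. If $v$ is unmarked, $\Delta_v\le2\jb{\Sig_v}$. If $v$ is marked, then either $\Delta_v=1$, or $\Delta_v\le\jb{\Sig_v}+\jb{d_v}\le\Delta_v/2+\jb{d_v}$. In both cases
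\[
\Delta_v\le2\jb{d_v}\le2\prod_{u\in C(v)}\jb{\Sig_u}.
\]
As $v$ runs over the marked vertices, the $C(v)$ are disjoint sets of marked vertices. Hence $\prod_v\Delta_v\le2^n\prod_v\jb{\Sig_v}$, which is (a).

Under the hypothesis of (b), we show by induction that $d_v=0$ for all $v$ and that $\Sig_v=0$ for marked $v$. If this holds for the proper descendants of $v$, then $d_v=0$. So $v$ can be marked only because $P_v\in\partial\cG$, and in that case $\Sig_v=\Sig(P_v)=0$. At the root we obtain (b).
\end{proof}

\subsection{End of the proof}
Let $E>0$ be such that the hypothesis of Lemma~\ref{zero} can be met for every $N$. We shall prove that
\begin{equation}\label{goal}
\Phi(w')\le E,\qquad\text{where }w'=2^{-9}w .
\end{equation}
In view of the norms of the model, this means that $R(384\rho^2w/\gamma)\ge32\rho^2\gamma^{-1}\Phi(2^{-9}w)$. The theorem follows, since $384\cdot2^9\le2^{18}$.

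Fix $N$, and take $p$ and $\zeta$ from Lemma~\ref{zero}. Write $b_T=b_T(p)$ and set
\[
\eta=\max(\zeta/3,\,E).
\]
Define $\cG\subset\cF^*$ recursively: $T\in\cG$ if all its branches are in $\cG$ and $|b_T-\Sig(T)p_T|\le|b_T|/2$. For such a tree, $|p_T|\ge|b_T|/(2|\Sig(T)|)$. By induction, with $V=V^w_\eta$ and $W=W^w_\eta$,
\begin{equation}\label{low}
\begin{aligned}
|b_T|&\ge2^{1-n(T)}W(T)&&\text{for }T\in(\cG\cup\partial\cG)\cap\cF,\\
|p_T|&\ge2^{-n(T)}V(T)&&\text{for }T\in\cG .
\end{aligned}
\end{equation}
For $T\in\partial\cG\cap\cF^*$ we have $|b_T|<2|b_T-\Sig(T)p_T|$. So the sums of $2^{-n(P)}U(P)$ over $\cG$, over $\partial\cG\cap\cF^*$ and over $\partial\cG\cap\cF^0$ are at most $1$, $E/\eta\le1$ and $\zeta/\eta\le3$ respectively. Put $U'(P)=32^{-n(P)}U(P)$. Then
\[
Q:=\sum_{P\in(\cG\cup\partial\cG)\cap\cF}U'(P)\le\frac5{16},\qquad
\sum_{P\in\partial\cG\cap\cF^*}U'(P)\le\frac E{16\eta}.
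\]
The pieces of a tree of $\cF$ belong to $\cF$. By Lemma~\ref{cut}(a), $V^{w'}_\eta(T)\le8^{-n(T)}\prod_iU'(P_i)$. By Lemma~\ref{cut}(c),
\begin{equation}\label{f1}
\sum_{T\in\cF}V_\eta^{w'}(T)\le\frac Q{1-Q}<\frac12 .
\end{equation}

Next we claim that
\begin{equation}\label{f2}
\sum_{T\in\cF^*}W^{w'}_\eta(T)\,e^{-|\Sig(T)|/\eta}\le E .
\end{equation}
Each term is at most $\eta V^{w'}_\eta(T)$, so the claim follows from \eqref{f1} if $\eta=E$. Suppose that $\eta=\zeta/3$. The trees having a piece in $\partial\cG\cap\cF^*$ contribute at most
\[
\eta\cdot\frac E{16\eta}\sum_{k\ge0}(k+1)Q^k\le\frac E2 .
\]
For the other trees of $\cF^*$, Lemma~\ref{cut}(b) gives $\Sig(P_0)=\Sig(T)\ne0$, and so $P_0\in\cG$. By \eqref{low} and \eqref{z2}, they contribute at most
\[
\frac1{1-Q}\sum_{P\in\cG}32^{-n(P)}W(P)\,e^{-|\Sig(P)|/\eta}
\le\frac1{11}\sum_{P\in\cF^*}|b_P|\,e^{-3|\Sig(P)|/\zeta}\le\frac E2 .
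\]
This proves \eqref{f2}.

The number $\eta$ depends on $N$, but it stays in $[E,E+|w|]$ because $\zeta\le2|w|$. Let $\eta_\infty$ be a limit point as $N\to\infty$. By Fatou's lemma, \eqref{f1} shows that $\eta_\infty$ is admissible for $w'$, and \eqref{f2} shows that $\Phi_{\eta_\infty}(w')\le E$. This is \eqref{goal}. \qed

\begin{remark}
If $\lam_*=\sup_\LA|\lam|$ is finite, a single pair $(\cL,B)$ is extremal for all sizes of the perturbation. In each model, pass to the subspaces on which the larger norms
\[
\norm X'_\varrho=\sum_{k\ge0}\frac1{k!}\Big(\frac\varrho{\rho\lam_*}\Big)^k\norm{\ad_{X_0}^kX}_\varrho
\]
are finite. Axiom (2) persists by the Leibniz rule, axiom (3) holds with $\chi(d)=d/(\rho\lam_*)$, and $\norm{B_\lam}'_\rho\le e\norm{B_\lam}_\rho$. Now take the product of the models over $N$, with the sup norms. Since $B$ is linear in $w$, the proof above applies to $\eps B$ in this one algebra for every $\eps>0$.
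\end{remark}

\vspace{1cm}
\centerline{\Large\sc Applications}
\medskip

Theorem~\ref{thmB} reduces questions about the remainder to questions about $\Phi$. Lower bounds will come from the simplest trees. The \emph{corolla} of a word $\lam_1\cdots\lam_r$ is the tree $T$ with root $\lam_1$ and leaves $\lam_2,\dots,\lam_r$. For $0<\eta\le1$ it satisfies
\begin{equation}\label{corolla}
W^{\eps w}_\eta(T)\ge\eps^r\prod_{j=1}^r\frac{w_{\lam_j}}{1+|\lam_j|}.
\end{equation}
If some word of length $m$ has sum zero, its corolla shows that, for some $c>0$ and all $\eps\le1$,
\begin{equation}\label{etalow}
\eta\text{ admissible for }\eps w\quad\Longrightarrow\quad\eta\ge c\,\eps^m .
\end{equation}

\section{The optimal small divisor hypothesis}\label{secC}

Write $w_\ula=w_{\lam_1}\cdots w_{\lam_r}$, and consider the condition
\begin{equation}\tag{ii$'$}\label{iip}
\sum_{\ula\in\LA^r,\ \Sig(\ula)\ne0}w_\ula\,|\Sig(\ula)|^{-q}<\infty\qquad\text{for all }r,q\ge1 .
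\end{equation}
For $w_\lam=\norm{B_\lam}_\rho$ it is implied by \eqref{ii}. As usual, $O(\eps^\infty)$ means $O(\eps^N)$ for every $N$.

\begin{theorem}\label{thmC}
\begin{enumerate}[(a)]
\item If \eqref{iip} holds, then $R(\eps w)=O(\eps^\infty)$. Moreover, for $B$ as in Theorem~\ref{thmA}, the mould expansions $Y_N$ and $Z_N$ of \eqref{YN} converge absolutely, and those of $\eps B$ solve \eqref{problem} with $\norm\cE_{\rho'}=O(\eps^{N+1})$.
\item Conversely, suppose that $\LA$ is resonant and $\sum|\lam|w_\lam<\infty$. If $R(\eps w)=O(\eps^\infty)$, then \eqref{iip} holds.
\end{enumerate}
\end{theorem}

We first bound $\Phi_\eta$ by a sum over words.

\begin{lemma}\label{words}
If $\eta\ge16|w|$, then
\[
\Phi_\eta(w)\le\eta\sum_{r\ge1}\ \sum_{\substack{\ula\in(\LA\setminus\{0\})^r\\ \Sig(\ula)\ne0}}
e^{-|\Sig(\ula)|/(2\eta)}\prod_{j=1}^r\frac{8w_{\lam_j}}{\sqrt{\eta(\eta+|\lam_j|)}} .
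\]
\end{lemma}

\begin{proof}
The letter $\lam_v$ equals $\Sig_v$ minus the sum of the $\Sig_u$ over the children $u$ of $v$. Hence $\prod_v\jb{\lam_v}\le\prod_v\jb{\Sig_v}^2$, and $V(T)\le\prod_vw_{\lam_v}/(\eta\jb{\lam_v}^{1/2})$. Also
\begin{equation}\label{WV}
W(T)\,e^{-|\Sig(T)|/\eta}\le2\eta\,V(T)\,e^{-|\Sig(T)|/(2\eta)} .
\end{equation}
Now sum over the shapes, of which there are at most $4^{n-1}$. Then sum over the ways of inserting zeros in a word of $r$ non-zero letters. If $0\in\LA$, this gives a factor $(1-4w_0/\eta)^{-r-1}\le2^{r+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
(a) Apply Lemma~\ref{words} to $\eps w$ with $\eta=16\eps|w|$. Since $\sum_{\lam\ne0}w_\lam|\lam|^{-1/2}<\infty$, the $r$th term is at most $(C\sqrt\eps)^r$. So the terms with $r\ge2N$ add up to $O(\eps^N)$. Each of the remaining terms is $O(\eps^\infty)$, by \eqref{iip} and the inequality $e^{-u}\le q!\,u^{-q}$. Theorem~\ref{thmA} gives $R(\eps w)=O(\eps^\infty)$.

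By \cite[Lemma 4.1]{PS}, for words of length $r$, the numbers $F^\ula$ and $G^\ula$ are sums of a bounded number of products of at most $r$ factors $1/\ula_\sigma$ with $\ula_\sigma\ne0$, and the coefficients are bounded. Thus
\[
|F^\ula|+|G^\ula|\le C_r\Big(1+\sum_{\ula_\sigma\ne0}|\ula_\sigma|^{-r}\Big).
\]
By \eqref{iip} and Lemma~\ref{brackets}(a), $Y_N$ and $Z_N$ converge absolutely at every radius less than $\rho$. For $\eps B$ they are polynomials in $\eps$ without constant term, so $\cE$ is a convergent power series in $\eps$. When finitely many $B_\lam$ are non-zero, its coefficients of order at most $N$ vanish, because the full mould expansions solve the conjugacy equation formally \cite{PS0}. By absolute convergence they vanish in general.

(b) We may suppose that $\LA$ contains a letter $\lam\ne0$. By Theorem~\ref{thmB} we can choose $\eta=\eta(\eps)$, admissible for $\eps w$, with $\Phi_\eta(\eps w)=O(\eps^\infty)$. Since $\Phi_\eta(\eps w)\ge\eps w_\lam e^{-|\lam|/\eta}$, we have $\eta\le1$ for small $\eps$. By \eqref{corolla} and \eqref{etalow}, for each $r$,
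\[
\sum_{\ula\in\LA^r,\ 0<|\Sig(\ula)|\le c\eps^m}\ \prod_{j=1}^r\frac{w_{\lam_j}}{1+|\lam_j|}
\le e\,\eps^{-r}\,\Phi_\eta(\eps w)=O(\eps^\infty).
\]
The Cauchy--Schwarz inequality and the finiteness of $\sum(1+|\lam|)w_\lam$ now give $\sum_{0<|\Sig(\ula)|\le u}w_\ula=O(u^\infty)$ as $u\to0$. Summing over dyadic values of $u$ gives \eqref{iip}.
\end{proof}

\section{Finite alphabets}\label{secD}

\begin{theorem}\label{thmD}
Let $\LA\ne\{0\}$ be finite and resonant, and let $w$ be a weight. Let $m$ be the least length of a non-empty word with sum zero. Let $\Omega(n)$ be the least non-zero value of $|\Sig(\ula)|$ over the words of length at most $n$. Then, as $\eps\to0$,
\[
-\log R(\eps w)\ \asymp\ \Psi(\eps):=\min_{n\ge1}\Big(n|\log\eps|+\frac{\Omega(n)}{\eps^m}\Big),
\]
in the sense that the ratio stays between two positive constants.
\end{theorem}

No arithmetic condition is needed. If $\Omega(n)\asymp n^{-\tau}$, then $\Psi(\eps)\asymp\eps^{-m/(\tau+1)}|\log\eps|^{\tau/(\tau+1)}$. For instance, the alphabet $\{0,\pm i,\pm i\sqrt2\}$ gives $\sqrt{|\log\eps|/\eps}$. Removing the letter $0$ changes this to $\sqrt{|\log\eps|}/\eps$.

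\begin{proof}
Since $\Psi(C\eps)\asymp\Psi(\eps)$, Theorem~\ref{thmB} allows us to estimate $\Phi(\eps w)$ instead. Constants may depend on $\LA$ and $w$.

Let $\eta$ be admissible. If $\eta>1$, a one-vertex tree gives $\Phi_\eta(\eps w)\ge c\eps$. If $\eta\le1$, then \eqref{corolla} and \eqref{etalow} give $\Phi_\eta(\eps w)\ge(c\eps)^n\exp(-\Omega(n)/(c\eps^m))$ for every $n$. Hence $\Phi(\eps w)\ge e^{-C\Psi(\eps)}$.

For the opposite bound, we apply Lemma~\ref{cut} to the weight $\eps w$, with $\eta=A\eps^m$ and $A\ge1$. Let $\cG$ be the set of trees with at most $m$ vertices and non-zero sum. A tree of $\partial\cG$ either has $m$ vertices and sum zero, in which case we call it \emph{neutral}, or has more than $m$ vertices. In any piece, $|\Sig_v|\ge\Omega(m)$ at every non-root vertex. So the sum of $W(P)$ over the pieces with $n$ vertices is at most $(C\eps)^n$, with $C$ independent of $A$.

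We fix $A$ so large that the sum of $16^mU(P)$ over the neutral pieces is at most $1/6$. The sum of $U(P)$ over the other pieces with $n$ vertices is at most $(C\eps)^n/\Omega(m)$ if $n\le m$, and at most $C^n\eps^{n-m}\le C^n\eps^{n/(m+1)}$ if $n>m$. Put $\beta=\eps^{1/(2m+2)}$. For small $\eps$, the sum of $(16/\beta)^{n(P)}U(P)$ over the non-neutral pieces is therefore at most $1/6$.

Let $n'(T)$ be the number of vertices of $T$ lying in non-neutral pieces. Lemma~\ref{cut} gives
\[
\sum_T\beta^{-n'(T)}V(T)\le\sum_{k\ge1}3^{-k}=\frac12 .
\]
So $\eta$ is admissible. If $\Sig(T)\ne0$, then $n'(T)\ge1$ and $|\Sig(T)|\ge\Omega(n'(T))$. By \eqref{WV},
\[
\Phi_\eta(\eps w)\le\eta\,\sup_{n\ge1}\beta^ne^{-\Omega(n)/(2\eta)}\le e^{-c\Psi(\eps)}.\qedhere
\]
\end{proof}

\section{Classical and quantum normal forms}\label{secE}

Let $X_0$ be $\omega\cdot\xi$ on $T^*\T^d$, or $\frac12\sum(\xi_j^2+\omega_j^2x_j^2)$ on $T^*\R^d$, with all $\omega_j>0$. A function $B$ splits into harmonics $B_{(k)}$, $k\in\Z^d$, under the associated torus action, and $\{X_0,B_{(k)}\}=i(k\cdot\omega)B_{(k)}$. Consider the norms
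\[
\norm B_\rho=\sum_{k\in\Z^d}\int|\widehat{B_{(k)}}(q,p)|\,e^{\rho(|q|+|p|+|k|)}\,dq\,dp ,
\]
where $dp$ is the counting measure in the case of the torus. It is shown in \cite[Sections 5 and 6]{PS} that they define an $X_0$-extended Banach scale Lie algebra with $\gamma=1$. This holds both for the Poisson bracket and, after Weyl quantization, for the commutator divided by $i\hbar$.

Let $B_\lam$ be the sum of the $B_{(k)}$ with $ik\cdot\omega=\lam$, and let $\LA$ be the set of $\lam$ with $B_\lam\ne0$. The weight $w_\lam=\norm{B_\lam}_\rho$ satisfies $|w|=\norm B_\rho$. So Theorem~\ref{thmA} applies for every $\omega$, and its bounds do not involve $\hbar$.

If $B$ is real, then $\overline{B_\lam}=B_{\bar\lam}$. Conjugating the letters of $\fb$ conjugates $h_\fb$, so $Y(t)$ and $Z$ are real. Thus $\Theta$ comes from a Hamiltonian flow in the classical case, and from a unitary conjugation in the quantum case.

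\begin{corollary}
Let $\norm B_\rho<\infty$ and $0<\rho'<\rho$. The following hold for $X_0+\eps B$ and small $\eps>0$, classically and uniformly in $\hbar$.
\begin{enumerate}[(a)]
\item If $\log^+(1/|k\cdot\omega|)=o(|k|)$ as $|k|\to\infty$ with $k\cdot\omega\ne0$, then \eqref{problem} can be solved with $\norm\cE_{\rho'}=O(\eps^\infty)$.
\item Suppose that $B$ is real and has finitely many harmonics, and that $|k\cdot\omega|\ge\alpha|k|^{-\tau}$ whenever $k\cdot\omega\ne0$, for some $\alpha,\tau>0$. Then \eqref{problem} can be solved with
\[
\norm\cE_{\rho'}\le\exp\Big(-c\,\eps^{-\frac m{\tau+1}}\,|\log\eps|^{\frac\tau{\tau+1}}\Big),
\]
where $m=1$ if $B_0\ne0$, and $m=2$ if $B_0=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Choose $\rho_1\in(\rho',\rho)$. We have $\sum_k\norm{B_{(k)}}_{\rho_1}e^{(\rho-\rho_1)|k|}\le\norm B_\rho$. For every $q$ we also have $|k\cdot\omega|^{-q}\le C_qe^{(\rho-\rho_1)|k|}$ when $k\cdot\omega\ne0$. So \eqref{iip} holds at the radius $\rho_1$, and Theorem~\ref{thmC} applies.

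(b) There is nothing to prove if $B=B_0$. Otherwise $\LA=-\LA$ is a finite resonant alphabet with the stated value of $m$, and $\Omega(n)\ge cn^{-\tau}$. Theorem~\ref{thmD} applies.
\end{proof}

The bound in (b) is smaller than the usual bound $\exp(-c\,\eps^{-1/(\tau+1)})$ for analytic perturbations \cite{Po,Si}. For related effects of trigonometric forcing on the splitting of separatrices, see \cite{Si}. The lower bounds of this article concern the class of all Banach scale Lie algebras. We do not claim that they are attained in these two particular algebras.

\appendix
\section{Estimating iterated brackets}

Part (a) below is the estimate of \cite[Appendix B]{PS}. We include its short proof.

\begin{lemma}\label{brackets}
\begin{enumerate}[(a)]
\item For $0\le s<s+d\le1$,
\[
|\ad_{Y_k}\cdots\ad_{Y_1}X|_{s+d}\le k!\,d^{-2k}\,|X|_s\prod_{j=1}^k|Y_j|_s .
\]
\item For a bracketing $\fb$ with letters $\lam_1,\dots,\lam_n$ and for $0<s\le1$,
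\[
|B_{[\fb]}|_s\le(4/s^2)^{n-1}c(\fb)\prod_{j=1}^n|B_{\lam_j}|_0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Estimate the $j$th bracket at the level $s+jd/k$. By \eqref{br}, it costs a factor $k^2/(e^2jd^2)$. The product of these factors is $(k/e)^{2k}/(k!\,d^{2k})\le k!\,d^{-2k}$.

(b) We argue by induction. Let $\fb=(\fb_1,\fb_2)$ and $n_i=n(\fb_i)$. Apply \eqref{br} with $s-s_i=s/(2n_i-1)$. If $n_i=1$, then $s_i=0$ and we use $|B_\lam|_0$ itself. Otherwise $s_i^{-(2n_i-2)}\le e\,s^{-(2n_i-2)}$. The resulting constant is at most
\[
(2n_1-1)(2n_2-1)\,4^{n-2}s^{-2(n-1)}c(\fb_1)c(\fb_2)\le(4/s^2)^{n-1}c(\fb).\qedhere
\]
\end{proof}

\end{document}
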